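\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mx}[1]{#1^{\mathfrak{m}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\FFBR}{\mathsf{FFBR}}
\newcommand{\FG}{\mathsf{FG}}
\newcommand{\ils}{\mathrm{ls}}
\newcommand{\irs}{\mathrm{rs}}
\newcommand{\ist}{\mathrm{s}}
\newcommand{\ipf}{\mathrm{p}}
\DeclareMathOperator{\SIM}{SIM}

\title[Free $F$-birestriction monoids]{Free $F$-birestriction monoids via the Munn representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Kudryavtseva and Lemut Furlani described the free $F$-birestriction monoid on a set $X$, as well as its left strong, right strong, strong and perfect analogues, as a partial action product $E(\cI)\rtimes X^*$, where $\cI$ is an explicitly presented inverse monoid, and solved its word problem. We give a short self-contained proof of these results for all five varieties at once. The decomposition comes from the fact that the Munn representation separates projections. The word problem is solved, in polynomial time, by adding edges to a path on a fixed set of vertices. As an application, we recover the classification of the free objects which have a geometric model.
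\end{abstract}

\maketitle

\section{Introduction}
A birestriction monoid carries two unary operations which behave like the operations $s\mapsto ss^{-1}$ and $s\mapsto s^{-1}s$ of an inverse monoid. It is $F$-birestriction if each element $s$ has a largest $\sigma$-related element $\mx{s}$. These monoids go back to Jones \cite{J16} and Kudryavtseva \cite{Kud15}. As with $F$-inverse monoids \cite{AKSz21}, they form a variety once $\mx{(\cdot)}$ is made a basic operation.

The free objects of this variety, and of its left strong, right strong, strong and perfect subvarieties, were determined by Kudryavtseva and Lemut Furlani \cite{KLF}. Their main result has a structural part and an algorithmic part. The structural part \cite[Theorems 7.8, 7.9, 9.5 and 9.6]{KLF} presents each free object $\FFBR_i(X)$ as a birestriction monoid on generators $X\cup\ov{X^+}$ and gives a decomposition
$$
\FFBR_i(X)\simeq E(\cI_i)\rtimes X^*,
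$$
where $\cI_i$ is the inverse monoid with the same presentation. The algorithmic part \cite[Theorems 8.1 and 10.2, Proposition 10.1, Corollary 11.11]{KLF} says that the Sch\"utzenberger graphs of $\cI_i$ are finite and computable, and that the word problem for $\FFBR_i(X)$ is decidable. We give new proofs of both parts (see Theorems \ref{th:structure} and \ref{th:word}).

The main difficulty in the structural part is to identify the projections of the free object with the idempotents of $\cI_i$. In \cite{KLF}, following \cite{Kud19}, this is done by constructing the inverse of the canonical map. A map $D$ is defined recursively on words and checked against the defining relations of the free inverse monoid. It is used to derive the Fountain--Gomes--Gould description of the free birestriction monoid \cite{FGG09}, and is then passed to quotients. The decomposition is deduced from the structure theorem for proper birestriction semigroups \cite{CG12}.

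None of these steps is needed. The Munn representation maps any birestriction monoid to an inverse monoid without identifying projections. Hence the universal map to an inverse monoid cannot identify them either (see Proposition \ref{prop:proj}). The representation is built from the same formulas as $D$, but its values are partial bijections, so the laws of inverse monoids hold for them automatically. The representation itself is well known: it is due to Munn \cite{M70} for inverse semigroups, and for the present setting see \cite{FGG99} and \cite[Result 2.3]{J16}. In \cite{Kud19} the Munn representation of the \emph{inverse} monoid serves to define the partial action. We apply it to the \emph{birestriction} monoid instead.

For the algorithmic part, \cite{KLF} runs Stephen's procedure \cite{S90} of expansions and determinizations for each type of relation, and handles the perfect case separately by means of a Margolis--Meakin expansion. We write all the relations as inequalities $ab\leq c$ between letters and close a path under the corresponding shortcuts. No vertex is created or merged during the computation. The free group leaves at most two possible labels for each ordered pair of vertices, which gives termination and also a polynomial time bound, not stated in \cite{KLF}. This kind of saturation is familiar from the work of Benois \cite{B69} and from monadic rewriting \cite{BO93}, and the criterion which we extract from it is an instance of Stephen's. A related closure of subgraphs of a Cayley graph gives cubic time algorithms for the one-sided analogues of our monoids \cite{KLF25}.

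Section \ref{sec:prelim} lists the elementary facts which are taken for granted; everything else is proved below. Sections \ref{sec:proj} and \ref{sec:structure} contain the structural part, and Section \ref{sec:word} the algorithmic part. Section \ref{sec:geom} is an application, which recovers the results of \cite{KLF} on the existence of geometric models. Background on inverse monoids can be found in \cite{L98}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Birestriction monoids}
The \emph{dual} of an identity is obtained by reversing all products and interchanging $^+$ and $^*$.

\begin{definition} (Birestriction monoids)
A \emph{birestriction monoid} is a monoid with unary operations $^+$ and $^*$ which satisfy the identities
$$
x^+x=x,\quad x^+y^+=y^+x^+,\quad (x^+y)^+=x^+y^+,\quad xy^+=(xy)^+x,\quad (x^+)^*=x^+
$$
and their duals. A \emph{morphism} is a map preserving $\cdot$, $^+$, $^*$ and $1$.
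\end{definition}

We use the following standard consequences of the axioms (see \cite[Section 2.1]{Kud19}). The elements $s^+$ of a birestriction monoid $S$, called \emph{projections}, are the same as the elements $s^*$. They form a semilattice $P(S)$ and are fixed by both unary operations. The identities
\begin{equation}\label{eq:basic}
(st)^+=(st^+)^+,\qquad (es)^+=es^+\qquad (s,t\in S,\ e\in P(S))
\end{equation}
hold, as do their duals. The \emph{natural partial order} is given by
$$
s\leq t\iff s\in P(S)t\iff s\in tP(S)\iff s=s^+t\iff s=ts^*,
$$
and is compatible with all the operations. The least congruence $\sigma$ which collapses $P(S)$ relates $s$ and $t$ exactly when $es=et$ for some $e\in P(S)$. In particular, comparable elements are $\sigma$-related.

We regard the free monoid $X^*$ as a birestriction monoid with $u^+=u^*=1$, and an inverse monoid as one with $s^+=ss^{-1}$ and $s^*=s^{-1}s$. The projections of an inverse monoid $S$ form its set $E(S)$ of idempotents, and inversion preserves the order. By $\SIM(V)$ we denote the inverse monoid of partial bijections of a set $V$, composed from left to right. Its order is inclusion, and $s^+$ and $s^*$ are the identity maps on the domain and the range of $s$.

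\subsection{Varieties of $F$-birestriction monoids}
\begin{definition} ($F$-birestriction monoids)
A birestriction monoid is \emph{$F$-birestriction} if the $\sigma$-class of each element $s$ has a maximum $\mx{s}$. It is \emph{left strong}, \emph{right strong} or \emph{perfect} if it satisfies, respectively, the identity
\begin{equation}\label{eq:varieties}
\mx{x}\mx{y}=(\mx{x})^+\mx{(xy)},\qquad \mx{x}\mx{y}=\mx{(xy)}(\mx{y})^*\qquad\text{or}\qquad \mx{x}\mx{y}=\mx{(xy)}.
\end{equation}
It is \emph{strong} if it satisfies the first two of these.
\end{definition}

The operation $\mx{(\cdot)}$ is characterized by being constant on $\sigma$-classes and satisfying $s\leq\mx{s}$, that is, by the identities $\mx{(y^+x)}=\mx{x}$ and $x=x^+\mx{x}$. So all, left strong, right strong, strong and perfect $F$-birestriction monoids form varieties in the signature $(\cdot,{}^+,{}^*,\mx{},1)$. We denote them by $\mathbf{FBR}_i$, where $i=\varnothing,\ils,\irs,\ist,\ipf$, respectively, and their free objects by $\FFBR_i(X)$.

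\section{Projections and the universal inverse monoid}\label{sec:proj}
We begin with the Munn representation \cite{FGG99,J16}, including a proof.

\begin{lemma}\label{lem:munn}
For every birestriction monoid $S$, the formula
$$
\theta_s=\{(a^+,a^*)\colon a\leq s\}
$$
defines a morphism $\theta\colon S\to\SIM(P(S))$ which is injective on $P(S)$.
\end{lemma}

\begin{proof}
If $a\leq s$ then $a=a^+s=sa^*$. So each of $a^+$ and $a^*$ determines $a$, and $\theta_s$ is a partial bijection. Its domain is $\{e\colon e\leq s^+\}$, because $(es)^+=e$ for such $e$. Dually, its range is $\{e\colon e\leq s^*\}$. For $f\in P(S)$ the map $\theta_f$ is the identity on $\{e\colon e\leq f\}$. Thus $\theta$ preserves $^+$, $^*$ and $1$, and is injective on $P(S)$.

If $a\leq s$, $b\leq t$ and $a^*=b^+$, then $ab\leq st$, $(ab)^+=(aa^*)^+=a^+$ and, dually, $(ab)^*=b^*$. Hence $\theta_s\theta_t\subseteq\theta_{st}$. For equality, it is enough that every $e\leq(st)^+$ lie in the domain of $\theta_s\theta_t$. This holds because $a=est^+$ satisfies $a\leq s$, $a^+=e$ and $a^*\leq t^+$, by \eqref{eq:basic} and its dual.
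\end{proof}

Let $S=\mathrm{BRestr}\langle Y\mid R\rangle$ be the birestriction monoid with generators $Y$ and relations $R$. Its \emph{universal inverse monoid} is the inverse monoid $\tilde S=\mathrm{Inv}\langle Y\mid R\rangle$ with the same presentation. Let $\psi\colon S\to\tilde S$ be the morphism which fixes $Y$. Any morphism from $S$ to an inverse monoid factors through $\psi$, since the images of the generators satisfy $R$. The next statement is \cite[Proposition 4.3]{KLF}.

\begin{proposition}\label{prop:proj}
The morphism $\psi$ restricts to an isomorphism $P(S)\to E(\tilde S)$.
\end{proposition}

\begin{proof}
Since $\theta$ factors through $\psi$, Lemma \ref{lem:munn} shows that $\psi$ is injective on $P(S)$. For $y\in Y$ and $e\in P(S)$ we have
$$
y\psi(e)y^{-1}=\psi((ye)^+),\qquad y^{-1}\psi(e)y=\psi((ey)^*).
$$
By induction on length, $\psi(P(S))$ contains $ww^{-1}$ for every word $w$ over $Y\cup Y^{-1}$. So it is all of $E(\tilde S)$.
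\end{proof}

\section{The structure of the free objects $\FFBR_i(X)$}\label{sec:structure}
Fix a non-empty set $X$ and $i\in\{\varnothing,\ils,\irs,\ist,\ipf\}$. Let $Y=X\cup\ov{X^+}$, where $\ov{X^+}$ consists of a new symbol $\ov u$ for each non-empty word $u$ over $X$, and put $\ov 1=1$. Let $N_i$ consist of the relations
\begin{equation}\label{eq:N}
x\leq\ov x,\qquad \ov u\,\ov v\leq\ov{uv}\qquad(x\in X,\ u,v\in X^+),
\end{equation}
where $s\leq t$ stands for $s=s^+t$, together with
\begin{equation}\label{eq:Ni}
\begin{aligned}
\ov u\,\ov v&=\ov u^{\,+}\,\ov{uv} &&\text{if } i\in\{\ils,\ist\},\\
\ov u\,\ov v&=\ov{uv}\,\ov v^{\,*} &&\text{if } i\in\{\irs,\ist\},\\
\ov u\,\ov v&=\ov{uv} &&\text{if } i=\ipf.
\end{aligned}
\end{equation}
Up to redundant relations, these are the presentations of \cite{KLF}, whose extended generators originate in \cite{KLF24}. Put
$$
\cF_i=\mathrm{BRestr}\langle Y\mid N_i\rangle,\qquad \cI_i=\mathrm{Inv}\langle Y\mid N_i\rangle.
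$$
Erasing bars respects $N_i$. It therefore defines morphisms $\pi\colon\cF_i\to X^*$ and $\gamma\colon\cI_i\to\FG(X)$, where $\FG(X)\supseteq X^*$ is the free group, and $\gamma\psi=\pi$.

We can now prove the structural part. The inequality \eqref{eq:key} is the one behind \cite[Lemma~7.7]{KLF}.

\begin{theorem}\label{th:structure}\mbox{}
\begin{enumerate}
\item $\cF_i$ is the free object $\FFBR_i(X)$, and $\ov u=\mx u$ for all $u\in X^*$.
\item The map $s\mapsto(\psi(s^+),\pi(s))$, which sends $x\in X$ to $(x^+,x)$, is an isomorphism, in the signature $(\cdot,{}^+,{}^*,\mx{},1)$, from $\cF_i$ onto the partial action product
$$
E(\cI_i)\rtimes X^*=\{(e,u)\in E(\cI_i)\times X^*\colon e\leq\ov u^{\,+}\},
$$
whose identity is $(1,1)$ and whose other operations are
\begin{gather*}
(e,u)(f,v)=(e(\ov uf)^+,uv),\\
(e,u)^+=(e,1),\qquad (e,u)^*=((e\ov u)^*,1),\qquad \mx{(e,u)}=(\ov u^{\,+},u).
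\end{gather*}
\item The morphism $\psi\colon\cF_i\to\cI_i$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Every $s\in\cF_i$ satisfies
\begin{equation}\label{eq:key}
s\leq\ov{\pi(s)}.
\end{equation}
Indeed, this is true for all projections and, by \eqref{eq:N}, it is true for the generators and is inherited by products. Hence $\pi(s)=\pi(t)$ implies $s\mathrel{\sigma}t$. The converse holds since $\pi$ collapses the projections. So $\cF_i$ is $F$-birestriction with $\mx s=\ov{\pi(s)}$. The required identities \eqref{eq:varieties} now reduce to the relations \eqref{eq:Ni}, which are trivial when $u$ or $v$ is empty. Thus $\cF_i\in\mathbf{FBR}_i$.

Let $S\in\mathbf{FBR}_i$, and extend a given map $X\to S$ to a monoid homomorphism $h\colon X^*\to S$. The assignment $x\mapsto h(x)$, $\ov u\mapsto\mx{h(u)}$ respects \eqref{eq:N}, because $\mx{h(u)}\mx{h(v)}\mathrel{\sigma}h(uv)$, and it respects \eqref{eq:Ni} by \eqref{eq:varieties}. So it extends to a morphism $g\colon\cF_i\to S$. The formula $g(\ov u)=\mx{h(u)}$ also holds for $u=1$, since $1\leq t$ forces $t=1$. Applying $g$ to \eqref{eq:key}, we get
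$$
g(s)\leq g(\mx s)=\mx{h(\pi(s))},
$$
whence $\mx{g(s)}=g(\mx s)$. The extension is unique because $\ov u=\mx u$.

(2) By \eqref{eq:key} we have $s=s^+\,\ov{\pi(s)}$ and $s^+\leq\ov{\pi(s)}^{\,+}$. Conversely, if $e\leq\ov u^{\,+}$ in $P(\cF_i)$, then $(e\ov u)^+=e$ and $\pi(e\ov u)=u$. So $s\mapsto(s^+,\pi(s))$ is a bijection onto the set of pairs $(e,u)\in P(\cF_i)\times X^*$ with $e\leq\ov u^{\,+}$. If $s$ and $t$ correspond to $(e,u)$ and $(f,v)$, then
$$
(st)^+=(e\ov uf)^+=e(\ov uf)^+,\qquad s^+=e,\qquad s^*=(e\ov u)^*,\qquad \mx s=\ov u.
$$
These are the stated operations, with first components in $P(\cF_i)$. By Proposition \ref{prop:proj}, the morphism $\psi$ transfers them to $E(\cI_i)$.

(3) The element $\psi(s)$ determines $\psi(s^+)=\psi(s)^+$ and $\pi(s)=\gamma\psi(s)$, so it determines $s$ by (2).
\end{proof}

\section{The word problem for $\FFBR_i(X)$ is decidable in polynomial time}\label{sec:word}
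\subsection{The relations as rules}
Put $Y_i=Y$ for $i\neq\ipf$, and $Y_{\ipf}=X\cup\ov X$. In the perfect case the relations $\ov{uv}=\ov u\,\ov v$ merely eliminate the other generators, so that $\cI_{\ipf}=\mathrm{Inv}\langle Y_{\ipf}\mid x\leq\ov x,\ x\in X\rangle$. In this case we read $\ov{x_1\cdots x_k}$ as the word $\ov{x_1}\cdots\ov{x_k}$.

By a \emph{letter} we mean an element of $A=Y_i\cup Y_i^{-1}\cup\{1\}$, where $1^{-1}=1$. Words over $A$ are taken to be non-empty, and equalities and inequalities between them refer to their values in $\cI_i$. A \emph{rule} is one of the following formal inequalities $ab\leq c$, where $a,b,c$ are letters:
\begin{align*}
&1a\leq a,\quad a1\leq a,\quad a^{-1}a\leq1 &&(a\in A),\tag{R0}\\
&x1\leq\ov x &&(x\in X),\tag{R1}\\
&\ov u\,\ov v\leq\ov{uv} &&(u,v\in X^+)\text{ if } i\neq\ipf,\tag{R2}\\
&\ov u^{\,-1}\,\ov{uv}\leq\ov v &&(u,v\in X^+)\text{ if } i\in\{\ils,\ist\},\tag{R3}\\
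&\ov{uv}\,\ov v^{\,-1}\leq\ov u &&(u,v\in X^+)\text{ if } i\in\{\irs,\ist\}.\tag{R4}
\end{align*}

\begin{lemma}\label{lem:rules}
The rules form an inverse monoid presentation of $\cI_i$ on the generators $Y_i$.
\end{lemma}

\begin{proof}
The rules (R0) hold in every inverse monoid, which settles the case $i=\ipf$. Otherwise (R1) and (R2) are the relations \eqref{eq:N}. Suppose that $ab\leq c$ in an inverse monoid. If $ab=a^+c$, then $a^{-1}c=a^{-1}ab\leq b$. Conversely, if $a^{-1}c\leq b$, then $ab=a^+ab\leq a^+c\leq ab$. So, given (R2), the rules (R3) are equivalent to the first line of \eqref{eq:Ni}. Dually, (R4) is equivalent to the second line.
\end{proof}

\subsection{The graph $\Gamma(w)$}
\begin{definition} (Saturated path)
Let $w=a_1\cdots a_n$ be a word over $A$. The graph $\Gamma(w)$ has vertices $0,\dots,n$. Its edges form the smallest set of triples which contains all $(j-1,a_j,j)$ and all $(j,1,j)$ and is closed under the following operations:
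\begin{itemize}
\item \emph{reversal}: from $(j,a,k)$ form $(k,a^{-1},j)$;
\item \emph{shortcut}: from $(j,a,k)$, $(k,b,l)$ and a rule $ab\leq c$ form $(j,c,l)$.
\end{itemize}
\end{definition}

Put $q_j=w^+a_1\cdots a_j\in\cI_i$. Then $q_0=w^+$, $q_n=w$ and $q_j^+=w^+$ for all $j$.

\begin{lemma}\label{lem:sound}
Every edge $(j,a,k)$ of $\Gamma(w)$ satisfies $q_ja=q_k$. Consequently, $\Gamma(w)$ has at most $2(n+1)^2$ edges.
\end{lemma}

\begin{proof}
The initial edges have this property. Reversals preserve it, since $q_ja=q_k$ gives $q_ka^{-1}=q_ja^+=(q_ja)^+q_j=q_j$. Shortcuts preserve it, since $q_l=q_jab\leq q_jc$ gives $q_l=q_l^+q_jc=q_jc$. Therefore the ends of an edge $(j,a,k)$ determine $\gamma(a)=\gamma(q_j)^{-1}\gamma(q_k)$. At most two letters have any given image under $\gamma$, and the bound follows.
\end{proof}

The \emph{Sch\"utzenberger graph} of $w$ has as vertices the elements $q\in\cI_i$ with $q^+=w^+$. It has an edge $(q,a,q')$ between two of them whenever $qa=q'$ and $a\in A\setminus\{1\}$.

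\begin{proposition}\label{prop:graph}
Let $w=a_1\cdots a_n$ and $z$ be words over $A$.
\begin{enumerate}
\item $w\leq z$ if and only if $z$ labels a path from $0$ to $n$ in $\Gamma(w)$.
\item Contracting the edges labeled by $1$ in $\Gamma(w)$, and discarding repeated edges, gives the Sch\"utzenberger graph of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
The edges labeled by $1$ define an equivalence relation on the vertices. Let $V$ be the set of its classes $[j]$. By the rules $1a\leq a$ and $a1\leq a$, whether $(j,a,k)$ is an edge depends only on $[j]$, $a$ and $[k]$. So each letter $a$ defines a binary relation $\rho_a$ on $V$. Here $\rho_1$ is the identity, $\rho_{a^{-1}}$ is the converse of $\rho_a$, and $\rho_a\rho_b\subseteq\rho_c$ for every rule $ab\leq c$. The rules $a^{-1}a\leq1$ and $aa^{-1}\leq1$ say that $\rho_a$ is a partial bijection. By Lemma \ref{lem:rules}, the map $a\mapsto\rho_a$ extends to a morphism $\cI_i\to\SIM(V)$, which we write as a right action. Since $[0]w=[n]$, we have $[0]w^+=[0]$, and so $[0]q_j=[j]$ for all $j$.

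(1) If $w\leq z$, then $[0]z=[n]$, so $z$ labels a path from $0$ to $n$. Conversely, such a path gives $w^+z=w$ by Lemma \ref{lem:sound}.

(2) By Lemma \ref{lem:sound}, the map $[j]\mapsto q_j$ is well defined and preserves edges. It is injective because $[0]q_j=[j]$. If $q^+=w^+$, then $[0]q$ is defined, say $[0]q=[j]$. Applying Lemma \ref{lem:sound} along a word for $q$ gives $q=q_0q=q_j$, so the map is surjective. Finally, if $q_ja=q_k$, then $[j]a=[0]q_ja=[k]$, so that $(j,a,k)$ is an edge.
\end{proof}

In measuring inputs we give $\ov u$ the length of $u$. The algorithm below only compares elements of $X$ which occur in its input, so $X$ need not be finite.

\begin{theorem}\label{th:word}
The Sch\"utzenberger graphs of $\cI_i$ with respect to $Y_i$ are finite and can be constructed in polynomial time. The word problems for $\cI_i$ and for $\FFBR_i(X)$ are decidable in polynomial time.
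\end{theorem}

\begin{proof}
Build $\Gamma(w)$ by adding reversals and shortcuts until none is missing. By Lemma \ref{lem:sound} there are at most $2(n+1)^2$ additions. The image of each label under $\gamma$ is that of a (possibly empty) factor of $w$ or $w^{-1}$, so no label is longer than the input. Applying a rule only involves comparing, concatenating or truncating labels. Hence $\Gamma(w)$ is found in polynomial time. Proposition \ref{prop:graph} then yields the Sch\"utzenberger graph and decides whether $w\leq z$. Testing also $z\leq w$ decides whether $w=z$.

By Theorem \ref{th:structure}, it remains to convert a term $t$ over $X$ in the signature $(\cdot,{}^+,{}^*,\mx{},1)$ into a word for $\psi(t)$. The word $\pi(t)$ is obtained by deleting all subterms $r^+$ and $r^*$ and all symbols $\mathfrak m$. In an inverse monoid, $a\leq b$ implies $a^+=ab^{-1}$ and $a^*=b^{-1}a$. So \eqref{eq:key} gives
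$$
\psi(t^+)=\psi(t)\,\ov{\pi(t)}^{\,-1},\qquad \psi(t^*)=\ov{\pi(t)}^{\,-1}\psi(t),\qquad \psi(\mx t)=\ov{\pi(t)}.
$$
Together with $\psi(rt)=\psi(r)\psi(t)$, these formulas recursively produce a word of length at most quadratic in that of $t$.
\end{proof}

\begin{remark}
In the proof of \cite[Theorem 8.1]{KLF}, progress is measured by the number of pairs of consecutive barred edges which lack a shortcut. This number can grow: it goes from $3$ to $4$ when the middle shortcut is added to the path $\ov x\,\ov x\,\ov x\,\ov x$. The bound on labels in Lemma \ref{lem:sound} avoids such a count.
\end{remark}

\section{An application to geometric models}\label{sec:geom}
An inverse monoid is \emph{$E$-unitary} if all its elements $\sigma$-related to $1$ are idempotents. As in \cite{KLF}, we say that $\cF_i$ \emph{admits a geometric model} if it has an injective morphism to an $E$-unitary inverse monoid, which may be assumed to be generated by the image of $Y$. The following classification, and the two test words in its proof, come from \cite[Section 11]{KLF}.

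\begin{theorem}\label{th:geom}
$\cF_i$ admits a geometric model if and only if either $i=\ipf$, or $|X|=1$ and $i\in\{\ils,\irs,\ist\}$.
\end{theorem}

\begin{proof}
Suppose that we are in one of the listed cases. By Theorem \ref{th:structure}(3) it suffices to show that $\cI_i$ is $E$-unitary, and for this, that $\gamma(w)=1$ implies $w\leq1$. By (R1), $w$ lies below a (possibly empty) product $z$ of barred letters and their inverses. Choose $z$ with the fewest letters. Then $\gamma(z)=1$, and $z$ has no factor $a^{-1}a$. If $i=\ipf$, this forces $z$ to be empty. If $|X|=1$ and $i\in\{\ils,\ist\}$, then (R2), (R3) and their inverses exclude all factors $\ov u\,\ov v$, $\ov u^{\,-1}\ov v^{\,-1}$ and $\ov u^{\,-1}\ov v$. A non-empty $z$ would thus be $\ov u^{\,\pm1}$, or $\ov u\,\ov v^{\,-1}$ with $u\neq v$, contradicting $\gamma(z)=1$. The case $i=\irs$ is dual.

In the remaining cases put
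$$
w=\ov{xy}\;\ov{yy}^{\,-1}\,\ov{yx}\;\ov{xx}^{\,-1}\qquad\text{or}\qquad w=\ov x\;\ov{xx}^{\,-1}\,\ov x,
$$
according as $X$ has distinct elements $x,y$, or $X=\{x\}$ and $i=\varnothing$. Then $\gamma(w)=1$. No rule applies to a two-letter factor of $w$ or $w^{-1}$, so $\Gamma(w)$ has only the initial edges and their reversals. In particular, the first letter of $w^{-1}$ labels no edge leaving $0$. Proposition \ref{prop:graph}(1) gives $w\neq w^{-1}ww$, and so $w^+\neq w^*$.

Suppose that $\cF_i$ embeds in an $E$-unitary inverse monoid $U$. The embedding equals $\eta\psi$ for a morphism $\eta\colon\cI_i\to U$, which is injective on idempotents by Proposition \ref{prop:proj}. In the group $U/\sigma$ the relations \eqref{eq:N} force $\ov u=u$, so the induced morphism $\cI_i\to U/\sigma$ factors through $\gamma$. Hence $\eta(w)\mathrel{\sigma}1$, and $\eta(w)$ is an idempotent. Then $\eta(w^+)=\eta(w^*)$, a contradiction.
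\end{proof}

\end{document}
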